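\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\widetilde{\mathcal D}}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Transference of Wiener--Wintner type theorems]{Transference of multi-parameter Wiener--Wintner type ergodic theorems to von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
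We prove that a class of $d$-parameter weights with bounded quadratic means satisfies a noncommutative Wiener--Wintner theorem if and only if it satisfies the corresponding classical one. The noncommutative statement holds for commuting positive Dunford--Schwartz operators on any semifinite von Neumann algebra. It is one-sided on $L_2\log^{2(d-1)}L$ and, for bounded weights, bilateral on $L_1\log^{2(d-1)}L$. This extends the theorem of Hong and Sun from the Bellow--Losert class to every classically admissible class of such weights, and answers their question on non-automorphic dynamics in the positive case. We also show that their theorem needs an ergodicity assumption, and give a pointwise version which does not.

The main step is to approximate a noncommutative orbit, against all weights at once, by positive images of classical stationary processes. A maximal inequality for Hilbert space extensions of the dynamics takes the place of a dilation.
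\end{abstract}

\section{Introduction}

Let $S$ preserve the probability space $(Y,\nu)$ and let $f\in L_1(\nu)$. By the theorem of Wiener and Wintner \cite{WW}, outside a single null set the averages $\frac1{n+1}\sum_{k=0}^n\lambda^kf(S^ky)$ converge for all $\lambda\in\T$. The characters were later replaced by the class $\mathcal D$ of Bellow and Losert \cite{BL}, by polynomial phases \cite{Le} and by nilsequences \cite{HK,EZ}. Bourgain's return times theorem \cite{BFKO} provides many further good weights.

To compare such results with noncommutative ones, we distinguish two kinds of simultaneous convergence. For $n\in\N^d$, let $\E_{k\le n}$ denote the average over $\{k\in\N^d:k\le n\}$. By $n\to\infty$ we mean $\min_jn_j\to\infty$. For a weight $a:\N^d\to\mathbb C$ put
$$|a|_n=\big(\E_{k\le n}|a(k)|^2\big)^{1/2},\qquad |a|_*=\limsup_n|a|_n,\qquad \mathfrak M_2=\{a:|a|_*<\infty\}.$$

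\begin{definition}
A set $\A$ of weights is of \emph{pointwise WW type} if, for every measure preserving $\Z^d$-action $S$ on a probability space $(Y,\nu)$ and every bounded measurable $f$, there is a set of full measure on which $\E_{k\le n}a(k)f(S^ky)$ converges for all $a\in\A$.

It is of \emph{Egorov WW type} if, for all $S$, $f$ and $\e>0$, there is a set of measure at least $1-\e$ on which these averages converge uniformly in $y$, for each $a\in\A$.
\end{definition}

\bigskip

Individual ergodic theory on von Neumann algebras rests on the work of Lance \cite{La}, Yeadon \cite{Ye} and Junge and Xu \cite{JX}. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We call $(\M,\tau,T)$ a \emph{Dunford--Schwartz system} if $T=(T_1,\dots,T_d)$ consists of commuting normal positive maps on $\M$ with $T_j(1)\le1$ and $\tau\circ T_j\le\tau$. The system is \emph{ergodic} if the common fixed space of the $T_j$ in $L_2(\M)$ has dimension at most one. We write $T^k=T_1^{k_1}\cdots T_d^{k_d}$ and
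$$M_n(x,a)=\E_{k\le n}a(k)T^kx,\qquad M_n(x)=\E_{k\le n}T^kx .$$
The space $L_p\log^rL$ consists of the measurable operators $x$ with $\tau(|x|^p(1+\log^+|x|)^r)<\infty$.

For a state $\varphi$ on $\M$, normal or not, let $\|y\|_\varphi=\varphi(y^*y)^{1/2}$. We say that $(y_n)\subset\M$ \emph{converges pointwise} if it is Cauchy for every $\|\cdot\|_\varphi$. Thus states play the role of points.

\begin{definition}\label{def:NC}
Let $\mathcal B$ be one of the spaces $L_p\log^rL$. A set $\A$ is of \emph{$\mathcal B$-NCWW type} (resp. \emph{$\mathcal B$-NCbWW type}) if, for every Dunford--Schwartz system, every $x\in\mathcal B$ and every $\e>0$, there is a projection $e$ with $\tau(e^\perp)\le\e$ such that $M_n(x,a)e$ (resp. $eM_n(x,a)e$) converges in the norm of $\M$ for all $a\in\A$. Replacing norm convergence by pointwise convergence defines the \emph{pointwise} NCWW and NCbWW types.
\end{definition}

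Litvinov \cite{Li} proved the first theorem of this kind, for characters and an ergodic endomorphism; see also \cite{CL}. Hong and Sun \cite[Theorem 1.3]{HS} treated commuting automorphisms preserving a finite trace. Their theorem states that the $d$-parameter class $\mathcal D$ is then of $L_1\log^{2(d-1)}L$-NCbWW type and of $L_2\log^{2(d-1)}L$-NCWW type. They asked whether these notions change when automorphisms are replaced by completely contractive operators, for which no dilation is available.

Later, O'Brien \cite{OB1} obtained Wiener--Wintner theorems for special types of Dunford--Schwartz operators. In \cite{OB2} he treated arbitrary positive Dunford--Schwartz operators for individual weights with decaying exponential sums. Weights coming from finite dimensional representations of amenable groups are studied in \cite{BKH}. Each of these results concerns a particular family of weights. Our main result shows that the admissible families are exactly the classical ones.

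\begin{thm}\label{th:main}
For $\A\subset\mathfrak M_2$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\A$ is of Egorov WW type;
\item[(b)] $\A$ is of $L_2\log^{2(d-1)}L$-NCWW type.
\end{enumerate}
If the weights in $\A$ are bounded, these are also equivalent to
\begin{enumerate}
\item[(c)] $\A$ is of $L_1\log^{2(d-1)}L$-NCbWW type.
\end{enumerate}
The same equivalences hold for the three pointwise notions. In both cases they remain true if all systems, classical and noncommutative, are required to be ergodic.
\end{thm}

Classical systems are among those considered in \cite{HS}. So for these weights and spaces, Definition \ref{def:NC} is equivalent to the definition through automorphisms. This answers the question of Hong and Sun for positive operators; complete positivity is not needed. For commutative $\M$, $d=1$ and a single bounded weight, the passage from transformations to operators is due to Baxter and Olsen \cite{BO}; see also \cite{CLO}.

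In Section 5 we define a class $\DD\subset\mathfrak M_2$ by dropping from the definition of $\mathcal D$ both boundedness and the existence of a correlation. Already $\DD\cap\ell_\infty$ is strictly larger than $\mathcal D$.

\begin{cor}\label{cor:D}
For ergodic Dunford--Schwartz systems, $\DD$ is of $L_2\log^{2(d-1)}L$-NCWW type and $\DD\cap\ell_\infty$ is of $L_1\log^{2(d-1)}L$-NCbWW type. The pointwise versions of both assertions hold for all Dunford--Schwartz systems.
\end{cor}

Ergodicity cannot be omitted from the first assertion, even for characters and commutative $\M$ (Example \ref{ex:erg}). It should therefore be added to the hypotheses of \cite[Theorem 1.3]{HS}, whose reduction to ergodic components does not preserve uniform convergence.

\begin{cor}\label{cor:nil}
\begin{enumerate}
\item[(i)] For $d=1$, the class of all nilsequences, which contains all polynomial phases, is of pointwise $L_2$-NCWW type and of pointwise $L_1$-NCbWW type.
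\item[(ii)] Let $a\in\mathfrak M_2$ be such that $\E_{k\le n}a(k)f(S^ky)$ converges almost everywhere for all classical systems and all bounded $f$. Then, in every Dunford--Schwartz system, $M_n(x,a)$ converges almost uniformly for $x\in L_2\log^{2(d-1)}L$. If $a$ is bounded, it converges bilaterally almost uniformly for $x\in L_1\log^{2(d-1)}L$.
\end{enumerate}
\end{cor}

\bigskip

Theorem \ref{th:main} comes from an approximation theorem which involves no class of weights. Let $\Omega=[-1,1]^{\Z^d}$, with the shifts $(S^k\omega)(m)=\omega(m+k)$ and the coordinate functions $\omega_k(\omega)=\omega(k)$. Consider positive maps $\Phi:C(\Omega)\to\M$ with $\Phi(1)\le1$ such that $\tau\circ\Phi$ is a nonzero finite shift invariant measure. A \emph{classical array} is a finite linear combination of arrays $(\Phi(\omega_k))_k$ with such $\Phi$.

\begin{thm}\label{th:approx}
Let $(\M,\tau,T)$ be a Dunford--Schwartz system, $x\in L_2\log^{2(d-1)}L$ and $\e>0$. There are a classical array $(w_k)$, a projection $e$ with $\tau(e^\perp)\le\e$, and $n_0\in\N^d$ such that
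$$\big\|\E_{k\le n}a(k)(T^kx-w_k)e\big\|_\infty\le\e|a|_n\qquad\text{for all }n\ge n_0\text{ and all weights }a.$$
If the system is ergodic, the measures $\tau\circ\Phi$ can be chosen ergodic.
\end{thm}

The proof has to overcome two difficulties. The first is to find the maps $\Phi$. They are stationary couplings with classical systems, as in the entropy theory of Sauvageot and Thouvenot \cite{ST}, and we obtain them by duality from averages at a fixed scale. The second is that these couplings intertwine the shift with the adjoints $T_j^*$ and not with the $T_j$. We handle this by a maximal inequality (Proposition \ref{prop:H}), proved by a square function comparison in the spirit of Stein \cite{St}.

We do not treat non-positive operators or weights outside $\mathfrak M_2$, and our Orlicz spaces are those of \cite{HS}.

\section{Preliminaries}

\subsection{Dunford--Schwartz systems}
The maps $T_j$ extend to positive contractions of every $L_p(\M)$, and their adjoints form a Dunford--Schwartz system. A Hilbert space contraction and its adjoint have the same fixed vectors, so ``fixed'' in $L_2$ may refer to either $T$ or $T^*$. We write $y\circ z=\frac12(yz+zy)$. For self-adjoint $y,X_k\in L_2$ and real $a$, the Kadison and Cauchy--Schwarz inequalities give
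\begin{equation}\label{eq:KS}
(T^ky)^2\le T^k(y^2),\qquad \big(\E_{k\le n}a(k)X_k\big)^2\le|a|_n^2\,\E_{k\le n}X_k^2 .
\end{equation}
Constants denoted by $C$ depend at most on $d$.

\begin{thm}[\cite{Ye}, {\cite[Theorem 4.1]{JX}}]\label{th:JX}
Let $d=1$.
\begin{enumerate}
\item[(i)] For $g\in L_1^+$ and $\lambda>0$ there is a projection $e$ with $\tau(e^\perp)\le C\|g\|_1/\lambda$ and $\sup_n\|eM_n(g)e\|_\infty\le\lambda$.
\item[(ii)] For $1<p<\infty$ and $g\in L_p^+$ there is $g'\in L_p^+$ with $M_n(g)\le g'$ for all $n$ and $\|g'\|_p\le Cp^2(p-1)^{-2}\|g\|_p$.
\end{enumerate}
\end{thm}

Part (ii) can be iterated over several operators. The next lemma is the resulting extrapolation estimate; compare \cite{HS,CGP}.

\begin{lem}\label{lem:tail}
Let $0\le f\in L_1\log^{2(d-1)}L$, $f_J=f1_{(2^J,\infty)}(f)$ and $\e>0$. For all large $J$ there is a projection $e$ with $\tau(e^\perp)\le\e$ and $\sup_n\|eM_n(f_J)e\|_\infty\le\e$.
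\end{lem}

\begin{proof}
For $j\ge1$ let $q_j=1_{(2^j,2^{j+1}]}(f)$ and $p_j=1+1/j$. By Theorem \ref{th:JX}(ii), the averages of $2^{j+1}q_j$ under $T_2,\dots,T_d$ have a majorant $g_j$ with $\|g_j\|_{p_j}\le Cj^{2(d-1)}2^j\tau(q_j)^{1/p_j}$. Hence $\tau(g_j^{p_j})\le Cj^{2(d-1)}2^j\tau(q_j)$, which is summable.

Since $g_j\le2^{-j}+2g_j^{p_j}$, the averages of $f_J$ under $T_2,\dots,T_d$ are at most $2^{1-J}+G_J$, where $G_J=2\sum_{j\ge J}g_j^{p_j}$ and $\tau(G_J)\to0$. Apply Theorem \ref{th:JX}(i) to $T_1$ and $G_J$.
\end{proof}

\begin{lem}\label{lem:fixed}
The fixed projections of finite trace form an increasing net. Its supremum $q_0$ dominates the support of every fixed $f\in L_2^+$.
\end{lem}

\begin{proof}
Let $f\in L_2^+$ be fixed and let $t>0$ not be an eigenvalue of $f$. Then $q=1_{(t,\infty)}(f)$ is the unique maximizer of $\tau(zf)-t\tau(z)$ among $z\in L_1$ with $0\le z\le1$. The element $T_jq$ is admissible and gives at least the same value, so $T_jq=q$. Letting $t\to0$ proves the second claim. Taking for $f$ a sum of two fixed projections proves the first.
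\end{proof}

\subsection{Small arrays}
For an array $X=(X_k)_{k\in\N^d}$ of measurable operators, let $[X]$ be the infimum of the $\e>0$ with the following property: there are a projection $e$ with $\tau(e^\perp)\le\e$ and $n_0\in\N^d$ such that $\|\E_{k\le n}a(k)X_ke\|_\infty\le\e|a|_n$ for all $n\ge n_0$ and all $a$. We also write $[X_k]$ for $[X]$. Theorem \ref{th:approx} says that $[T^kx-w_k]$ can be made arbitrarily small.

Clearly $[X+X']\le[X]+[X']$, $[cX]\le\max(1,|c|)[X]$ and $[X]\le\sup_k\|X_k\|_\infty$. If $X$ is bounded and $m\in\N^d$, then
\begin{equation}\label{eq:shift}
[X_k]\le[X_{k+m}],
\end{equation}
since the terms with $k\not\ge m$ contribute $o(1)|a|_n$ to the average.

\begin{lem}\label{lem:cheb}
Let the $X_k$ be self-adjoint, $\delta\ge0$, $r\in\{1,2\}$ and $g\in L_r^+$. Suppose that for all large $n$ and all real $a$ with $|a|_n=1$, the average $\E_{k\le n}a(k)X_k$ is within $\delta$ in operator norm of a self-adjoint $Y$ with $Y^2\le g$. Then $[X]\le2\delta+2\|g\|_r^{r/(2r+1)}$.
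\end{lem}

\begin{proof}
Put $\lambda=\|g\|_r^{r/(2r+1)}$ and $e=1_{[0,\lambda^2]}(g)$. Then $\tau(e^\perp)\le\lambda$ and $\|Ye\|_\infty\le\lambda$. Split a complex weight into its real and imaginary parts.
\end{proof}

\subsection{Averages at a fixed scale}
Fix $y=y^*\in\M\cap L_2$ and integers $L,h\ge1$. We identify $h$ with $(h,\dots,h)$. Let $B_h$ be the finite set of functions $b:\Z^d\to L^{-1}\Z\cap[-L,L]$ supported in $[0,h]^d$ with $|b|_h\le1$. Put
$$u_b=\E_{k\le h}b(k)T^ky,\qquad \kappa_r(h)=\inf\{\|c\|_r:\ c\in L_2^+,\ c\ge u_b^2\text{ for all }b\in B_h\}.$$
Here $r=2$, or $r=1$ and $\tau$ is finite. The first lemma is a form of van der Corput's inequality.

\begin{lem}\label{lem:vdc}
Let $c\in L_2^+$ dominate all the $u_b^2$. For all large $n$ and all real $a$ with $|a|_n=1$, the average $M_n(y,a)$ is within $3\|y\|_\infty/L$ in operator norm of a self-adjoint $Y$ with $Y^2\le M_n(c)$.
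\end{lem}

\begin{proof}
We may assume that $a$ vanishes outside $\{k\le n\}$. Put $\rho_k=|a(k+\cdot)|_h$, so that $|\rho|_n\le1$. Truncating at height $L$ and rounding towards zero, we find $b_k\in B_h$ with
$$\E_{l\le h}|a(k+l)-\rho_kb_k(l)|\le2\rho_k/L.$$
Let $Y=\E_{k\le n}\rho_kT^k(u_{b_k})$. By \eqref{eq:KS}, $Y^2\le M_n(c)$. Moreover $Y$ is within $2\|y\|_\infty/L$ of $\E_{l\le h}\E_{k\le n}a(k+l)T^{k+l}y$. The latter is within $\|y\|_\infty(\sum_jh/(n_j+1))^{1/2}$ of $M_n(y,a)$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\|y\|_\infty\le1$ and $1/r+1/r'=1$. There are $z_b,z_b^\pm\in L_2^+$, $b\in B_h$, such that $z_b^+-z_b^-=z_b\circ u_b$ and
$$\sum_b\tau(z_bu_b^2)=\kappa_r(h),\qquad\Big\|\sum_bz_b\Big\|_{r'}\le1,\qquad\Big\|\sum_b(z_b^++z_b^-)\Big\|_{r'}\le1 .$$
\end{lem}

\begin{proof}
The functional $(x_b)\mapsto\inf\{\|c\|_r:c\in L_2^+,\ c\ge x_b\ \forall b\}$ is sublinear on tuples of self-adjoint elements of $L_2$. By the Hahn--Banach theorem it dominates a linear functional $\sum_b\tau(z_bx_b)$ which agrees with it at $(u_b^2)$. Testing on negative tuples gives $z_b\ge0$. Testing on constant tuples gives $\|Z\|_{r'}\le1$ for $Z=\sum_bz_b$.

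Put $z_b^\pm=\frac14(1\pm u_b)z_b(1\pm u_b)$. Then $z_b^+-z_b^-=z_b\circ u_b$ and $z_b^++z_b^-=\frac12(z_b+u_bz_bu_b)$. By Cauchy--Schwarz, $u_bz_bu_b\le\E_{k\le h}(T^ky)z_b(T^ky)$. Therefore
$$\sum_b(z_b^++z_b^-)\le\tfrac12\big(Z+\E_{k\le h}(T^ky)Z(T^ky)\big),$$
which gives the last bound.
\end{proof}

\section{Proof of Theorem \ref{th:approx}}

Until Subsection \ref{sub:general} we assume that the system is \emph{Markov}: $\tau(1)=1$, $T_j(1)=1$ and $\tau\circ T_j=\tau$. Let $H_0$ be the real Hilbert space of self-adjoint elements of $L_2(\M)$. Let $P$ be the orthogonal projection of $H_0$ onto the fixed space. By the mean ergodic theorem, $P$ is positive and trace preserving.

\subsection{Maximal inequality}
For commuting contractions $U_1,\dots,U_d$ on a Hilbert space and $s\in\N$, consider the Abel means
$$R_s^j=\big(1+t(1-U_j)\big)^{-1}=\sum_{k\ge0}\frac1{1+t}\Big(\frac t{1+t}\Big)^kU_j^k,\qquad t=2^s .$$
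The coefficients decrease, so $R^j_s$ is a convex combination of Ces\`aro means. If $n+1\le t\le2n+1$, the coefficients with $k\le n$ are at least $1/(6(n+1))$. For $s\in\N^d$ and $I\subset\{1,\dots,d\}$ put $R_{s,I}=\prod_{j\in I}R^j_{s_j}$, and write $R_s$ for the full product.

\begin{prop}\label{prop:H}
Let $H\supset H_0$ be a real Hilbert space and $\pi$ the orthogonal projection onto $H_0$. Let $U_1,\dots,U_d$ be commuting contractions of $H$ with $U_j=T_j$ on $H_0$. For $\eta\in H$ and $\delta>0$ there is $g\in L_2^+$ with $\|g\|_2\le\delta$ such that
$$\pm(\pi R_s\eta-P\pi\eta)\le g\qquad\text{for all large }s.$$
\end{prop}

\begin{proof}
Step 1. For a contraction $X$ we have $\|(1-X^*)\xi\|^2\le2\langle(1-X)\xi,\xi\rangle$. So for every bounded operator $Y$,
\begin{equation}\label{eq:adj}
\|(1-X^*)Y\|^2\le2\|(1-X)Y\|\,\|Y\| .
\end{equation}
Fix $j$, omit it from the notation in this step, and let $s\le u$ be integers. Since $1-R_s=2^s(1-U)R_s$, we have $\|(1-R_s)R_u\|\le2^{1+s-u}$. Then \eqref{eq:adj} gives $\|(1-R_s^*)R_u\|\le2\cdot2^{-(u-s)/2}$. Consequently $Q_s=R_s-R_s^*$ satisfies
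\begin{equation}\label{eq:Q}
\|Q_sR_u\|\le4\cdot2^{-(u-s)/2},\qquad\|Q_u(1-R_s)\|\le4\cdot2^{-(u-s)/2}.
\end{equation}

Step 2. For $s\in\N^d$ define
$$D_s=\sum_{I\subset\{1,\dots,d\}}(-1)^{|I|}R_{s,I}^*R_{s,I^c}.$$
We claim that
\begin{equation}\label{eq:sq}
\sum_s\|D_s\eta\|^2\le C\|\eta\|^2 .
\end{equation}
Pairing $I$ with $I\cup\{j\}$ gives, for each $j$,
$$D_s=\sum_{I\not\ni j}(-1)^{|I|}R_{s,I}^*\,Q^j_{s_j}\,R_{s,I^c\setminus\{j\}}.$$
The last factor commutes with $R_u^j$. So for $s_j\le u\le s_j'$, \eqref{eq:Q} yields
$$\|D_sR_u^j\|\le C2^{-(u-s_j)/2},\qquad\|D_{s'}(1-R_u^j)\|\le C2^{-(s_j'-u)/2}.$$
Taking adjoints in the second bound and using \eqref{eq:adj} with $X=(R_u^j)^*$, we get $\|(1-R_u^j)D_{s'}^*\|\le C2^{-(s_j'-u)/4}$. Now write
$$D_sD_{s'}^*=D_sR_u^jD_{s'}^*+D_s(1-R_u^j)D_{s'}^*,\qquad u=\lfloor(s_j+s_j')/2\rfloor .$$
By symmetry, and since $j$ is arbitrary, $\|D_sD_{s'}^*\|\le C2^{-\max_j|s_j-s_j'|/8}$ for all $s,s'$. Schur's test bounds the operator matrix $(D_sD_{s'}^*)$, which proves \eqref{eq:sq}.

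Step 3. For a family $(y_s)$ in $H_0$ let
$$\|(y_s)\|_{\max}=\inf\{\|g\|_2:\pm y_s\le g\text{ for all }s\}.$$
The choice $g=(\sum y_s^2)^{1/2}$ shows that $\|(y_s)\|_{\max}^2\le\sum\|y_s\|_2^2$. We claim that
\begin{equation}\label{eq:max}
\|(\pi R_s\eta)_s\|_{\max}\le C\|\eta\| .
\end{equation}
We argue by induction on the number of operators; with no operator the claim is trivial. As $H_0$ is invariant, $\pi U_j^*=T_j^*\pi$. Hence
$$\pi R_s\eta=\pi D_s\eta-\sum_{I\ne\emptyset}(-1)^{|I|}R_{s,I}(T^*)\,\pi R_{s,I^c}\eta ,$$
where $R_{s,I}(T^*)$ is the Abel mean of the $T_j^*$, $j\in I$. The first term is controlled by \eqref{eq:sq}. In each of the other terms, the family $\pi R_{s,I^c}\eta$ has a majorant of norm at most $C\|\eta\|$ by induction. Apply Theorem \ref{th:JX}(ii) for the $T_j^*$ to this majorant. This proves \eqref{eq:max}.

Step 4. By \eqref{eq:max}, it suffices to prove the proposition for a set of $\eta$ with dense span. If $\eta$ is fixed by all the $U_j$, then $\pi\eta$ is fixed and $\pi R_s\eta=P\pi\eta$.

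If $\eta=(1-U_j)\eta'$, then $P\pi\eta=0$ and $\|R^j_{s_j}\eta\|\le2^{1-s_j}\|\eta'\|$. Apply \eqref{eq:max} to the other $d-1$ operators for each $s_j\ge N$, and add the majorants. The resulting majorant has norm at most $C2^{-N}\|\eta'\|$. These two kinds of vectors span a dense subspace of $H$.
\end{proof}

Call an array \emph{representable} if it is a finite sum of arrays $(\pi U^k\eta)_k$ as in Proposition \ref{prop:H}, each with its own space $H$. For instance, $(T^kc)_k$ is representable for $c\in H_0$. The lower bound on the Abel coefficients gives the following consequence.

\begin{cor}\label{cor:H}
Let $(\Gamma_k)$ be a representable array of positive operators and $\delta>0$. There is $g\in L_1^+$ with $\tau(g)\le6^d\tau(\Gamma_0)+\delta$ and $\E_{k\le n}\Gamma_k\le g$ for all large $n$.
\end{cor}

\subsection{Couplings with classical systems}
Let $\W$ be the real vector space of bounded self-adjoint arrays $(w_k)_{k\in\Z^d}$ such that $T^{*m}w_{k+m}=w_k$ for all $m\in\N^d$. For $w\in\W$ the norm $\|w_m\|_2$ increases with $m$. Hence
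$$\langle w,w'\rangle_\W=\lim_m\tau(w_mw_m')$$
is an inner product, and the shifts of $\W$ are isometries. Put $\e_m(w)=(\|w\|_\W^2-\|w_m\|_2^2)^{1/2}$, which tends to $0$ as $m\to\infty$. The form $\langle w,w'\rangle_\W-\tau(w_mw'_m)$ is positive, so
\begin{equation}\label{eq:cs}
|\langle w,w'\rangle_\W-\tau(w_mw_m')|\le\e_m(w)\|w'\|_\W .
\end{equation}

Let $\J$ be the set of unital positive maps $\Phi:C(\Omega)\to\M$ such that
\begin{equation}\label{eq:int}
T_j^*\Phi(F\circ S_j)=\Phi(F),\qquad F\in C(\Omega),\ 1\le j\le d,
\end{equation}
where $S_j=S^{\ee_j}$ and $\ee_j$ is the $j$-th unit vector. (Between functions, $\circ$ denotes composition.) The set $\J$ is convex and compact for pointwise weak$^*$ convergence. For $\Phi\in\J$, the measure $\nu=\tau\circ\Phi$ is shift invariant. By continuity $\Phi$ extends to a positive map $L_1(\nu)\to L_1(\M)$ which still satisfies \eqref{eq:int}.

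The array $w^\Phi=(\Phi(\omega_k))_k$ belongs to $\W$ and has norm at most $1$. Let $V$ be the real span of these arrays. It is shift invariant, since $F\mapsto\Phi(F\circ S^m)$ belongs to $\J$ for each $m\in\Z^d$.

\begin{lem}\label{lem:ext}
The arrays $w^\Phi$ with $\Phi$ extreme in $\J$ span a dense subspace of $V$. If the system is ergodic and $\Phi$ is extreme, then $\tau\circ\Phi$ is ergodic.
\end{lem}

\begin{proof}
Let $\xi$ belong to the completion of $V$. By \eqref{eq:cs}, the affine function $\Phi\mapsto\langle\xi,w^\Phi\rangle_\W$ is a uniform limit of functions $\Phi\mapsto\tau(w_m\Phi(\omega_m))$ with $w\in V$. So it is continuous. If it vanishes at the extreme points, it vanishes on $\J$ by the Krein--Milman theorem, and then $\xi=0$.

Suppose that the system is ergodic and that $A\subset\Omega$ is invariant with $0<\nu(A)<1$. Then $\Phi(1_A)$ is fixed, so it equals $\nu(A)1$. Thus $\Phi$ is a convex combination of the distinct elements $\nu(A)^{-1}\Phi(1_A\,\cdot)$ and $\nu(A^c)^{-1}\Phi(1_{A^c}\,\cdot)$ of $\J$.
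\end{proof}

The next proposition shows that an orbit is small unless it correlates with some coupling.

\begin{prop}\label{prop:A}
For $y=y^*\in\M$ let $N(y)=\sup\{\tau(yw_0):w\in V,\ \|w\|_\W\le1\}$. Then $[T^ky]\le CN(y)^{2/3}$.
\end{prop}

\begin{proof}
Fix $L$ and put $\kappa=\limsup_h\kappa_1(h)$. We first show that $\kappa\le N(y)^2$. By homogeneity we may assume here that $\|y\|_\infty\le1$. Take $z_b,z_b^\pm$ from Lemma \ref{lem:dual} with $r=1$. For $k\in\N^d$ define
$$\Phi_{h,k}(F)=T^{*k}\sum_{b\in B_h}\big(F(S^kb/L)\,z_b^++F(-S^kb/L)\,z_b^-\big),\qquad\Phi_h=\E_{k\le h}\Phi_{h,k}.$$
These are positive contractions from $C(\Omega)$ to $\M$, and $T_j^*\Phi_{h,k}(F\circ S_j)=\Phi_{h,k+\ee_j}(F)$. So $\Phi_h$ satisfies \eqref{eq:int} up to an error of norm at most $2\|F\|_\infty/(h+1)$.

Pass to a subnet along which $\kappa_1(h)\to\kappa$ and $\Phi_h$ converges pointwise weak$^*$ to some $\Phi'$. Then $\Phi(F)=\Phi'(F)+F(0)(1-\Phi'(1))$ defines an element of $\J$, where $0\in\Omega$ is the zero array. Let $w=Lw^\Phi\in V$. For $y'=y'^*\in\M$ and $m\in\Z^d$,
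$$\tau(y'w_m)=\lim_h\sum_b\tau\big((z_b\circ u_b)u_b'\big),\qquad u_b'=\E_{k\le h}b(k+m)T^ky'.$$
Taking $y'=y$ and $m=0$ gives $\tau(yw_0)=\kappa$. In general $u_b'^2\le\E_{k\le h}T^k(y'^2)$ by \eqref{eq:KS}. Since $\sum_bz_b\le1$,
$$\Big|\sum_b\tau\big((z_b\circ u_b)u_b'\big)\Big|\le\Big(\sum_b\tau(z_bu_b^2)\Big)^{1/2}\Big(\sum_b\tau(z_bu_b'^2)\Big)^{1/2}\le\kappa_1(h)^{1/2}\|y'\|_2 .$$
Hence $\|w\|_\W\le\kappa^{1/2}$. It follows that $\kappa\le N(y)\kappa^{1/2}$, as claimed.

Given $\delta>0$, we can therefore choose $h$ and $c\in L_2^+$ dominating all the $u_b^2$ with $\tau(c)\le N(y)^2+\delta$. Apply Lemma \ref{lem:vdc}, then Corollary \ref{cor:H} to $(T^kc)$, then Lemma \ref{lem:cheb}. We obtain
$$[T^ky]\le6\|y\|_\infty/L+C(N(y)^2+\delta)^{1/3}.$$
Let $\delta\to0$ and $L\to\infty$.
\end{proof}

For automorphisms one has $T^kw_m=w_{k+m}$. In general this identity holds asymptotically.

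\begin{prop}\label{prop:B}
For every $w\in V$, $\ \lim_m[T^kw_m-w_{k+m}]=0$.
\end{prop}

\begin{proof}
By linearity and shift invariance, it suffices to show that $[T^kw_0-w_k]\le C\e_0(w)^{2/3}$ for $w=w^\Phi$.

By Kadison's inequality, $T^{*m}(w_{k+m}^2)$ increases with $m\in\N^d$. Let $v_k$ be its supremum. Then $v\in\W$, $v_k\ge w_k^2$ and $\tau(v_0)=\|w\|_\W^2$. Put
$$\Gamma_k=T^k(w_0^2)-2T^k(w_0)\circ w_k+v_k\ \ge\ (T^kw_0-w_k)^2 .$$
Then $\tau(\Gamma_0)=\e_0(w)^2$. By Corollary \ref{cor:H}, \eqref{eq:KS} and Lemma \ref{lem:cheb}, it remains to show that the second and third terms of $\Gamma_k$ are representable.

For the second term, consider the real span of the $\M$-valued functions $F\otimes y$ on $\Omega$, with $F$ real and continuous and $y=y^*\in\M$. It is closed under the pointwise Jordan product. Define $\psi(F\otimes y)=\tau(y\Phi(F))$ and extend linearly.

This functional is positive. Indeed, let $X=\sum_lF_l\otimes y_l\ge0$, and let $(G_i)$ be a partition of unity with small supports containing points $\zeta_i$. Then
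$$0\le\psi\Big(\sum_iG_i\otimes X(\zeta_i)\Big)=\sum_l\tau\Big(y_l\,\Phi\Big(\sum_iF_l(\zeta_i)G_i\Big)\Big),$$
and the right side tends to $\psi(X)$ as the supports shrink.

Let $H$ be the separated completion for the seminorm $\psi(X^2)^{1/2}$. It contains $H_0$ through $y\mapsto1\otimes y$, and $\pi(F\otimes y)=y\circ\Phi(F)$. The commuting maps $(U_jX)(\omega)=T_j(X(S_j\omega))$ extend the $T_j$, and they preserve $\psi$ by \eqref{eq:int}. Since $(U_jX)^2\le U_j(X^2)$, they are contractions of $H$. Finally, $\pi U^k(\omega_0\otimes w_0)=T^k(w_0)\circ w_k$.

For the third term, let $H$ be the separated completion of $H_0\oplus\W$ for the Hilbert seminorm
$$\|(y,u)\|^2=\|y\|_2^2+2\tau(yu_0)+\|u\|_\W^2=\|y+u_0\|_2^2+\e_0(u)^2 .$$
Here $\pi(y,u)=y+u_0$. The commuting maps $U_j(y,u)=(T_jy,(u_{k+\ee_j})_k)$ are contractions, because $\tau(T_j(y)u_{\ee_j})=\tau(yu_0)$. Finally, $\pi U^k(0,v)=v_k$.
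\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx} for Markov systems and bounded $x$]
We may assume that $x=x^*$. The functional $w'\mapsto\tau(xw_0')$ is bounded on $V$, so it equals $\langle\xi,\cdot\rangle_\W$ for some $\xi$ in the completion of $V$. Given $\delta>0$, Lemma \ref{lem:ext} provides a linear combination $w$ of arrays $w^\Phi$, with $\Phi$ extreme, such that $\|\xi-w\|_\W\le\delta$.

For $m\in\N^d$ put $y_m=T^mx-w_m$. For $w'\in V$ we have $\tau(T^m(x)w_m')=\tau(xw_0')$, and so
$$\tau(y_mw_m')=\langle\xi-w,w'\rangle_\W+\big(\langle w,w'\rangle_\W-\tau(w_mw_m')\big).$$
The shift by $m$ is an isometric bijection of $V$. Thus \eqref{eq:cs} gives $N(y_m)\le\delta+\e_m(w)$. By \eqref{eq:shift},
$$[T^kx-w_k]\le[T^ky_m]+[T^kw_m-w_{k+m}].$$
Letting $m\to\infty$, Propositions \ref{prop:A} and \ref{prop:B} give $[T^kx-w_k]\le C\delta^{2/3}$. The assertion on ergodicity is part of Lemma \ref{lem:ext}.
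\end{proof}

\subsection{General systems}\label{sub:general}
We return to an arbitrary Dunford--Schwartz system. Let $q_0$ be as in Lemma \ref{lem:fixed}.

\begin{lem}\label{lem:off}
If $y=y^*\in\M\cap L_1$ and $q_0yq_0=0$, then $[T^ky]=0$.
\end{lem}

\begin{proof}
Assume that $\|y\|_\infty\le1$ and fix $L$. Take $z_b^\pm$ from Lemma \ref{lem:dual} with $r=2$, and put
$$W_h=\sum_b\E_{k\le h}b(k)T^{*k}(z_b^+-z_b^-),\qquad G_h=\sum_b\E_{k\le h}T^{*k}(z_b^++z_b^-).$$
Then $\tau(yW_h)=\kappa_2(h)$, $\|G_h\|_2\le1$ and $\pm W_h\le LG_h$. In particular $\|W_h\|_2\le L$. Also $\|T_j^*G_h-G_h\|_2\le2/(h+1)$.

If $(W,G)$ is a weak cluster point of $(W_h,G_h)$, then $G$ is fixed and $\pm W\le LG$. Lemma \ref{lem:fixed} gives $W=q_0Wq_0$, so $\tau(yW)=0$. Hence $\kappa_2(h)\to0$. Now Lemma \ref{lem:vdc}, Theorem \ref{th:JX}(ii) with $p=2$, and Lemma \ref{lem:cheb} give $[T^ky]\le6/L$. Let $L\to\infty$.
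\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:approx}]
Let $x=x^*\in L_2\log^{2(d-1)}L$. Split $x$ spectrally according to $|x|\le\delta$, $\delta<|x|\le\Lambda$ and $|x|>\Lambda$. The orbit of the first part has size $[\,\cdot\,]$ at most $\delta$. The orbit of the third part is arbitrarily small for suitable large $\Lambda$, by \eqref{eq:KS} and Lemma \ref{lem:tail} applied to $f=x^2$. So we may assume that $x\in\M\cap L_1$.

For a fixed projection $q$ of finite trace, write
$$x=qxq+x_q+(x-q_0xq_0),\qquad x_q=q_0xq_0-qxq .$$
Lemma \ref{lem:off} applies to the last term. As $q\uparrow q_0$ we have $\|x_q^2\|_2\le2\|x\|_\infty\|x_q\|_2\to0$. So $[T^kx_q]\to0$ by \eqref{eq:KS}, Theorem \ref{th:JX}(ii) and Lemma \ref{lem:cheb}.

It remains to treat $qxq$ with $q\ne0$. By positivity, each $T_j$ maps $q\M q$ into itself. It fixes $q$, and it preserves the trace there because $T_j^*q=q$. After normalizing the trace we obtain a Markov system, which is ergodic if the original system is. Apply the Markov case to $qxq$, and add $q^\perp$ to the projection it provides.
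\end{proof}

\section{Proof of Theorem \ref{th:main}}

We treat all versions together. In the Egorov case, $\|\cdot\|_\bullet$ stands for the operator norm. In the pointwise case it stands for any of the seminorms $\|\cdot\|_\varphi$. Put
$$\operatorname{osc}(y_n)=\limsup_{n,n'\to\infty}\|y_n-y_{n'}\|_\bullet .$$
A bound on $\operatorname{osc}(y_ne)$ or on $\operatorname{osc}(ey_ne)$ that is valid for all these seminorms passes to subprojections of $e$. To see this, replace $\varphi$ by its compression to the subprojection.

\begin{proof}[Proof that (a) implies (b)]
Let $x\in L_2\log^{2(d-1)}L$ and $\e>0$. Take $w_k=\sum_{i=1}^lc_i\Phi_i(\omega_k)$ and a projection $e_0$ from Theorem \ref{th:approx}. Write $\nu_i=\tau\circ\Phi_i$ and $A_n^a=\E_{k\le n}a(k)\omega_k\in C(\Omega)$, so that
$$\E_{k\le n}a(k)w_k=\sum_ic_i\Phi_i(A_n^a).$$
Choose $\eta>0$ with $\eta(l+\sum_i|c_i|)\le\e$.

Apply (a) to the shift on $\Omega$, the normalization of $\nu_i$ and the function $\omega_0$. This system is ergodic in the ergodic version of the theorem. By inner regularity there is a compact set $K_i$ with $\nu_i(K_i^c)\le\eta^3$ on which $A_n^a$ converges for every $a\in\A$. The convergence is uniform on $K_i$ in the Egorov case, and holds at every point of $K_i$ in the pointwise case.

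Extend $\Phi_i$ to $L_1(\nu_i)$ and put
$$e_i=1_{[0,\eta^2]}\big(\Phi_i(1_{K_i^c})\big),\qquad e=e_0\wedge e_1\wedge\dots\wedge e_l .$$
Then $\tau(e^\perp)\le2\e$. For a state $\varphi$, the functional $F\mapsto\varphi(e\Phi_i(F)e)$ on $C(\Omega)$ is a Radon measure $\mu$ of mass at most $1$. Since $K_i^c$ is open,
$$\mu(K_i^c)=\sup\{\mu(F):F\in C(\Omega),\ 0\le F\le1_{K_i^c}\}\le\|e\Phi_i(1_{K_i^c})e\|_\infty\le\eta^2 .$$
A positive map on a commutative $C^*$-algebra is completely positive. So for $G\in C(\Omega)$,
$$\|\Phi_i(G)e\|_\varphi^2\le\int|G|^2\,d\mu\le\int_{K_i}|G|^2\,d\mu+\eta^2\|G\|_\infty^2 .$$

Take $G=A_n^a-A_{n'}^a$, for which $\limsup\|G\|_\infty\le2|a|_*$. In the Egorov case the integral over $K_i$ tends to zero uniformly in $\varphi$. In the pointwise case it tends to zero for each $\varphi$, by dominated convergence. In both cases $\operatorname{osc}(\Phi_i(A_n^a)e)\le2\eta|a|_*$. Therefore
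$$\operatorname{osc}(M_n(x,a)e)\le4\e|a|_*\qquad\text{for all }a\in\A .$$
Now intersect the projections obtained for $\e2^{-i}$, $i\ge1$. Intersect also with a projection of small co-trace on which all the $T^kx$ are bounded. This gives (b).
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Let $x=x^*\in L_1\log^{2(d-1)}L$ and $\e>0$. Write $x=x'+x''$ with $x''=x1_{(2^J,\infty)}(|x|)$. Then $x'\in\M\cap L_1$, so (b) applies to $x'$. For real $a$ we have $\pm M_n(x'',a)\le\|a\|_\infty M_n(|x''|)$. By Lemma \ref{lem:tail}, for large $J$ there is thus a projection $e$ with $\tau(e^\perp)\le2\e$ and
$$\operatorname{osc}(eM_n(x,a)e)\le4\e\|a\|_\infty\qquad\text{for all }a\in\A.$$
Intersect projections as before. A general $x$ is split into its real and imaginary parts.
\end{proof}

\begin{proof}[Proof that (b) or (c) implies (a)]
Take $\M=L_\infty(Y)$ and $x=f$, and let $e=1_E$ be the projection provided. For almost every $y\in E$, the array $(f(S^ky))_k$ lies in the joint spectrum of the functions $f\circ S^k$ in $L_\infty(E)$. For such $y$ there is a character $\varphi$ with $\varphi(e)=1$ and $\varphi(f\circ S^k)=f(S^ky)$ for all $k$. Then, for every $a$,
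$$\big|\E_{k\le n}a(k)f(S^ky)-\E_{k\le n'}a(k)f(S^ky)\big|=\|(M_n(f,a)-M_{n'}(f,a))e\|_\varphi .$$
This gives (a) in the Egorov case. In the pointwise case, take the union of the sets obtained as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
Eisner and Zorin-Kranich \cite{EZ} proved that nilsequences are of pointwise WW type, extending the ergodic case of \cite{HK}. This gives (i). In (ii), the set $\{a\}$ is of Egorov WW type by Egorov's theorem.
\end{proof}

\section{An enlargement of the Bellow--Losert class}

For a weight $a$, consider the measures on $\T^d$
$$d\sigma_a^n(z)=\prod_j(n_j+1)\,\big|\E_{k\le n}a(k)\bar z^k\big|^2\,dz ,$$
which have mass $|a|_n^2$.

\begin{definition}
The class $\DD$ consists of the $a\in\mathfrak M_2$ such that
\begin{enumerate}
\item every weak$^*$ cluster point of $\sigma_a^n$, as $n\to\infty$, is a discrete measure;
\item $\lim_n\E_{k\le n}a(k)z^k$ exists for every $z\in\T^d$.
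\end{enumerate}
\end{definition}

The class $\mathcal D$ of \cite{BL,HS} is obtained by requiring in addition that $a$ be bounded and have a correlation, that is, that $\sigma_a^n$ converge. By Theorem \ref{th:main}, Corollary \ref{cor:D} reduces to the following classical statement. Its proof uses the spectral argument of \cite{CKM,BL}.

\begin{prop}
The class $\DD$ is of Egorov WW type for ergodic systems, and of pointwise WW type for all systems.
\end{prop}

\begin{proof}
Step 1. Let $n_i\to\infty$, and let $\gamma_i$ be weights such that $\sigma_{\gamma_i}^{n_i}$ converges to a measure $\sigma$ whose atoms have total mass at most $\delta^2$. We claim that for $a\in\DD$,
\begin{equation}\label{eq:aff}
\limsup_i\big|\E_{k\le n_i}a(k)\overline{\gamma_i(k)}\big|\le\delta|a|_* .
\end{equation}
Passing to a subsequence, we may assume that $\sigma_a^{n_i}$ converges to a discrete measure $\sigma'$. For continuous $0\le\chi\le1$, Parseval's identity and Cauchy--Schwarz bound the left side of \eqref{eq:aff} by
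$$\sigma'(\chi)^{1/2}\sigma(\chi)^{1/2}+\sigma'(1-\chi)^{1/2}\sigma(1-\chi)^{1/2}.$$
Let $\chi$ tend in $L_1(\sigma+\sigma')$ to the indicator of the set of atoms of $\sigma'$. This gives \eqref{eq:aff}.

Step 2. Let $(Y,\nu,S)$ be ergodic and $f$ bounded. It is equivalent to consider the averages of $\bar f$. For $r\ge1$ write $f=\theta_r+g_r$. Here $\theta_r$ is a finite combination of eigenfunctions, which are bounded, chosen so that the atoms of the spectral measure $\sigma_r$ of $g_r$ have total mass at most $r^{-2}$. Discard an invariant null set so that the bounds and the eigenvalue equations hold everywhere. By condition (2), the weighted averages of $\bar\theta_r$ converge uniformly.

Put $\gamma_{r,y}=(g_r(S^ky))_k$. Up to boundary terms, the Fourier coefficients of $\sigma^n_{\gamma_{r,y}}$ are ergodic averages of the bounded functions $(g_r\circ S^m)\bar g_r$. By the Dunford--Zygmund multi-parameter ergodic theorem and Egorov's theorem, there is a set $E$ of measure at least $1-\e$ on which each of these countably many averages converges uniformly. Thus $\sigma^{n_i}_{\gamma_{r,y_i}}\to\sigma_r$ whenever $n_i\to\infty$ and $y_i\in E$. By \eqref{eq:aff},
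$$\limsup_n\sup_{y\in E}\big|\E_{k\le n}a(k)\overline{g_r(S^ky)}\big|\le|a|_*/r .$$
Since $r$ is arbitrary, the first assertion follows.

Step 3. Let $\Delta$ be the closed unit disc. Let $G$ be the set of $\gamma\in\Delta^{\Z^d}$ with the following property: for each $r$ there is a trigonometric polynomial $\theta$ such that $\sigma^n_{\gamma-\theta}$ converges to a measure whose atoms have total mass at most $r^{-2}$. By \eqref{eq:aff} and condition (2), $\E_{k\le n}a(k)\overline{\gamma(k)}$ converges for all $\gamma\in G$ and $a\in\DD$.

The condition on the pair $(\gamma,\theta)$ is Borel, so $G$ is analytic and hence universally measurable. By Step 2 it has full measure for every ergodic shift invariant probability measure. By ergodic decomposition, the same holds for every invariant one. Apply this to the distribution of $(f(S^ky))_{k\in\Z^d}$, where $|f|\le1$.
\end{proof}

\begin{example}
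Let $a(k)=\exp(i\sqrt{k_1})\sin\log(k_1+1)$. Since $a(k+\ee_j)-a(k)\to0$ as $k_1\to\infty$, every cluster point of $\sigma_a^n$ is concentrated at $(1,\dots,1)$. For the same reason the limit in (2) is zero at all other points. It is also zero at $(1,\dots,1)$, because the one-dimensional partial sums of $a$ are $O(\sqrt{n_1})$. However $|a|_n^2$ has no limit, so $a$ has no correlation. Thus $a\in(\DD\cap\ell_\infty)\setminus\mathcal D$.
\end{example}

\begin{example}\label{ex:erg}
On $Y=\T^2$ let $S_1(s,t)=(s,st)$, let the other $S_j$ be the identity, and let $f(s,t)=t$. For $a(k)=\bar s_0^{\,k_1}$ with $s_0\in\T$,
$$M_n(f,a)(s,t)=t\,\E_{k_1\le n_1}(s\bar s_0)^{k_1}\longrightarrow0\quad\text{almost everywhere.}$$
Let $E$ be any set of positive measure. Choose $s_0$ in the support of the image of $1_E\,ds\,dt$ under the first coordinate. Then $\|M_n(f,a)1_E\|_\infty=1$ for every $n$, so $M_n(f,a)1_E$ does not converge in norm. Hence no nonzero projection works for all characters. For non-ergodic systems the norm version of Corollary \ref{cor:D} therefore fails, while the pointwise version holds.
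\end{example}

\end{document}
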